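\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill$\Box$\par\medskip}

\title{A tight quadratic bound for polygonizations excluding a point set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study when a set $B$ of blue points in the plane can be joined into a simple polygon that leaves $l$ given red points in its exterior. Fulek, Keszegh, Mori\'c and Uljarevi\'c proved that $O(l^4)$ blue points in the interior of the convex hull of $B$ are enough, and conjectured that $2l-1$ are enough. We disprove the conjecture for every $l\ge 4$, and show that the number of interior points needed lies between $\lfloor l^2/4\rfloor+l$ and $10l^2$. Thus, its order of growth is $\Theta(l^2)$. The proof of the upper bound gives an algorithm that constructs the polygon in $O(|B|^2)$ time.
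\end{abstract}

\section{Introduction}

Let $B$ be a set of $n\ge 3$ \emph{blue} points and $R$ be a set of $l\ge 1$ \emph{red} points in the plane. The two sets are disjoint, and $B\cup R$ is in general position, i.e., no line contains three of its points. The convex hull of $B$ is denoted by $CH(B)$, and a blue point in the interior of $CH(B)$ is called an \emph{interior point} of $B$. A segment or a polygon is \emph{blue} if all its vertices are blue, and a region is \emph{red-free} if it contains no red point.

A \emph{polygonization} of $B$ is a simple polygon whose vertex set is $B$. It \emph{excludes} $R$ if every red point lies in its exterior, and it \emph{encloses} $R$ if every red point lies in its interior. Observe that if $B$ has no interior point, then its only polygonization is the boundary of $CH(B)$, and no red point inside $CH(B)$ can be excluded. Let $K(l)$ be the smallest integer such that every set $B$ with at least $K(l)$ interior points has, for every set $R$ of $l$ red points, a polygonization excluding $R$.

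In this paper, we prove that
\[
\lfloor l^2/4\rfloor+l\;\le\;K(l)\;\le\;10l^2-5l-1 .
\]
These bounds determine the order of growth of $K(l)$, and they refute the Total Polygonization Conjecture of Fulek, Keszegh, Mori\'c and Uljarevi\'c \cite{fkmu}, which is stated below.

Polygonizations that enclose $R$ were studied by Czyzowicz et al.\ \cite{chuz} and by Hurtado et al.\ \cite{hmosuv}. For that problem, the relevant parameter is the number of vertices of $CH(B)$, and the following tight result is proved in \cite{hmosuv}.

\begin{theorem}
If $R$ lies inside $CH(B)$ and $CH(B)$ has more than $l$ vertices, then some polygonization of $B$ encloses $R$.
\end{theorem}

The problem of excluding $R$ was posed by Fulek et al.\ \cite{fkmu}. It is not obvious that $K(l)$ is finite. They proved the following bounds, which to our knowledge have not been improved, and conjectured that the lower bound is exact.

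\begin{theorem}
$K(l)\ge 2l-1$ and $K(l)=O(l^4)$.
\end{theorem}

\begin{conj}[Total Polygonization \cite{fkmu}]\label{conj}
If $R$ lies inside $CH(B)$ and $B$ has at least $2l-1$ interior points, then some polygonization of $B$ excludes $R$.
\end{conj}

As in \cite{fkmu,hmosuv}, we obtain a polygonization from convex cells that have red points only on their boundaries, by drawing one path in each cell. In \cite{fkmu}, the cells are built from a reserve of $O(l^2)$ blue points, and the reserve is found in one of $O(l^2)$ regions. We reduce both numbers to $O(l)$.

In Section \ref{seclow}, we present point sets with quadratically many interior points and no excluding polygonization. In Section \ref{secpoly}, we locate a red-free convex blue polygon with many blue points inside it. In Section \ref{secinit}, we match these points to the red points, and derive a partition of the plane into convex cells from an optimal matching. In Section \ref{secsplit}, the cells are split until no red point is interior to a cell. In Section \ref{secfinal}, we turn the resulting partition into a polygonization and prove the main theorem. Section \ref{secrem} contains some remarks and open questions.

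\section{Point sets with no excluding polygonization}\label{seclow}

Let $l\ge 2$, $a=\lfloor l/2\rfloor$, $b=\lceil l/2\rceil$ and $N=(a+1)(b+1)-1$. The set $B$ consists of the points
\[
p_i=(i,\;i(N-i))\quad (0\le i\le N)\qquad\mbox{and}\qquad c=(N/2,\;N^2).
\]
The points $p_0,\ldots,p_N$ lie on a parabola and form a convex polygon $P$. Denote the sides of $P$ by $e_0=p_Np_0$ and $e_i=p_{i-1}p_i$ for $1\le i\le N$. At abscissa $N/2$, the line through $p_i$ and $p_j$ has height
\[
N^2/4+(i-N/2)(j-N/2)\le N^2/2 .
\]
So, $c$ lies strictly above every such line. It follows that $B$ is in general position, that $CH(B)$ is the triangle $p_0p_Nc$, and that this triangle is tiled by $P$ and the triangles $\Delta_i=cp_{i-1}p_i$, $1\le i\le N$. The number of interior points of $B$ is
\[
N-1=ab+a+b-1=\lfloor l^2/4\rfloor+l-1 .
\]

Every blue segment either lies in $P$ or is one of the segments $cp_i$. Hence, no blue segment meets the interior of any $\Delta_i$, and a sufficiently small disc $D_i$ centred at the midpoint of $e_i$ meets no blue segment other than $e_i$. Let
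\[
I=\{\,i(b+1):1\le i\le a\,\}\qquad\mbox{and}\qquad J=\{\,i(b+1):0\le i\le b-1\,\}.
\]
Note that $I$ consists of all multiples of $b+1$ in $\{1,\ldots,N\}$, and that $J\subseteq I\cup\{0\}$ since $b-1\le a$. Place a red point in the interior of $\Delta_i$ for each $i\in I$, and a red point in the interior of $D_j\cap P$ for each $j\in J$, keeping all points in general position. This gives a set $R$ of $a+b=l$ red points inside $CH(B)$.

The red points of the first kind keep the angle at $c$ narrow, and those of the second kind force it to be wide. A related count for non-crossing paths on points in convex position appears in \v{C}ern\'y et al.\ \cite{cdjk}.

\begin{lemma}\label{lemlow}
No polygonization of $B$ excludes $R$.
\end{lemma}
\begin{proof}
Suppose that a polygonization $\Pi$ excludes $R$. Let $p_s$ and $p_t$, where $s<t$, be the neighbours of $c$ on $\Pi$. The interior of each $\Delta_i$ lies entirely inside or entirely outside $\Pi$. Since $c$ is a vertex of $CH(B)$, the interior angle of $\Pi$ at $c$ is the convex angle $p_scp_t$. So, $\Delta_i$ lies inside $\Pi$ exactly when $s<i\le t$. Therefore, none of $s+1,\ldots,t$ belongs to $I$, and
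\begin{equation}\label{narrow}
t-s\le b .
\end{equation}

Let $j\in J$. The side $e_j$ divides $D_j$ into two open half-discs, neither of which meets an edge of $\Pi$. The half-disc in $P$ contains a red point. The other one lies in $\Delta_j$ with $j\in I$, or lies outside $CH(B)$ if $j=0$. So, both half-discs are exterior to $\Pi$, and $e_j$ is not an edge of $\Pi$. Moreover, all $b$ sides $e_j$ with $j\in J$ belong to the boundary chain
\[
A=(p_s,p_{s-1},\ldots,p_0,p_N,p_{N-1},\ldots,p_t)
\]
of $P$.

Deleting $c$ from $\Pi$ leaves a non-crossing path $\pi$ from $p_s$ to $p_t$ through all vertices of $P$. At every stage, the vertices already visited by $\pi$ are consecutive on the boundary of $P$. Indeed, the first edge violating this would have unvisited vertices on both of its sides, and the rest of $\pi$ would have to cross it. Since $p_t$ is visited last, $\pi$ visits the vertices of $A$ in their order along $A$. Hence, for each $j\in J$, the part of $\pi$ between the two ends of $e_j$ contains a vertex not on $A$, and different $j$ give different vertices. The vertices not on $A$ are $p_{s+1},\ldots,p_{t-1}$. So, $t-s-1\ge b$, which contradicts (\ref{narrow}).
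\end{proof}

For $l=1$, a blue triangle containing a red point shows that $K(1)\ge 1$. Together with Lemma \ref{lemlow}, this gives our lower bound.

\begin{theorem}\label{thmlow}
$K(l)\ge\lfloor l^2/4\rfloor+l$ for every $l\ge 1$.
\end{theorem}

\begin{cor}
Conjecture \ref{conj} is false for every $l\ge 4$.
\end{cor}
\begin{proof}
For $l\ge4$, we have $\lfloor l^2/4\rfloor+l-1\ge 2l-1$. So, the sets $B$ and $R$ above satisfy the hypothesis of the conjecture. For $l=4$, there are ten blue points, seven of which are interior.
\end{proof}

\section{Construction of a red-free convex polygon}\label{secpoly}

From now on, $B$ and $R$ are arbitrary, and $k$ is the number of interior points of $B$. In this section, we cover the red points in $CH(B)$ by triangles with no blue point inside, and divide the rest of $CH(B)$ into $O(l)$ convex blue polygons. The polygons are counted by the argument of Hertel and Mehlhorn \cite{hm}.

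\begin{lemma}\label{lempoly}
If $k>3l$, then there is a red-free convex blue polygon with at least $(k-3l)/(5l+1)$ blue points in its interior.
\end{lemma}
\begin{proof}
Take a triangulation of $B$, and \emph{mark} every triangle that contains a red point. Let $p\le l$ be the number of marked triangles. Let $H$ be the vertex set of $CH(B)$, and let $V$ be the set of vertices of marked triangles that are not in $H$. So, $|V|\le 3p$. Call the sides of $CH(B)$ and of the marked triangles \emph{fixed} edges. There are at most $|H|+3p$ of them.

Extend the fixed edges to a triangulation of $H\cup V$. The marked triangles are faces of this triangulation, since they have no blue point inside. As long as there is a non-fixed edge whose two incident faces have a convex union, delete such an edge. The result is a connected plane graph $G$ on $H\cup V$ whose bounded faces are convex blue polygons.

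Every non-fixed edge of $G$ has an endpoint at which the two face angles adjacent to the edge add up to more than $\pi$. Charge the edge to such an endpoint. This endpoint cannot be in $H$, so it is in $V$. Suppose that three edges are charged to a vertex $v\in V$. Since $v$ is also incident on two fixed edges, two of the charged edges are not consecutive around $v$. The four angles adjacent to these two edges are distinct and add up to more than $2\pi$, which is impossible. So, $G$ has at most $2|V|$ non-fixed edges.

By Euler's formula, the number of bounded faces of $G$ is at most
\[
(|H|+3p+2|V|)-(|H|+|V|)+1=3p+|V|+1 .
\]
Hence, at most $2p+|V|+1\le 5l+1$ of them are unmarked, and all of these are red-free. There are at least $k-3l$ interior points of $B$ that are not in $V$. None of them lies in a marked triangle or on an edge of $G$. So, some unmarked face contains at least $(k-3l)/(5l+1)$ of them in its interior.
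\end{proof}

Since $3l+(5l+1)(2l-2)+1=10l^2-5l-1$, the lemma has the following consequence.

\begin{cor}\label{corpoly}
If $k\ge 10l^2-5l-1$, then there is a red-free convex blue polygon with at least $2l-1$ blue points in its interior.
\end{cor}

\section{Construction of an initial good partition}\label{secinit}

Let $C$ be a closed polygonal curve whose vertices are three or more distinct blue points. Suppose that every edge $e$ of $C$ is given a closed convex set $Z_e$ with nonempty interior, called its \emph{cell}, and a set $X_e$ of blue points, called its \emph{reserve}. Let $Y_e$ denote the set of red points in the interior of $Z_e$. We say that $C$, the cells and the reserves form a \emph{good partition} if the following properties hold.
\begin{enumerate}
\item The cells cover the plane and have pairwise disjoint interiors, and $Z_e$ contains $e$ and $X_e$ for every edge $e$.
\item The reserves are pairwise disjoint and contain no vertex of $C$.
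\item The winding number of $C$ around every red point is zero.
\item $|X_e|\ge 2|Y_e|-1$ for every edge $e$.
\item For every edge $e$, every segment joining a point of $X_e$ to a point of $Y_e$ crosses $e$.
\end{enumerate}
Observe that each cell is the closure of its interior. So, by Property 1, a point in the interior of one cell belongs to no other cell.

We start with the boundary of a red-free convex polygon as $C$. Garc\'ia and Tejel \cite{gt} divided a convex polygon into convex parts, one for each side, containing prescribed numbers of points, and Aurenhammer \cite{aur} obtained such divisions from weighted distances to the sides. Soukup \cite{sou} constructed closely related partitions of the whole plane, which balance points inside the polygon against points outside it. We give a direct proof of the version needed here. It uses weighted distances, and takes the weights from the dual of an assignment problem, as is done for power diagrams in \cite{aha}.

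We use the duality theorem for the assignment problem \cite[Chapter 17]{sch} in the following multiplicative form, which is obtained by taking logarithms. Let $U$ and $W$ be finite sets of equal size, and let $\gamma(x,y)>0$ for all $x\in U$ and $y\in W$. If a perfect matching $M$ between $U$ and $W$ minimizes $\prod_{xy\in M}\gamma(x,y)$, then there are positive numbers $\alpha(x)$ and $\beta(y)$ such that
\begin{equation}\label{dual}
\gamma(x,y)\ge\frac{\alpha(x)}{\beta(y)}\quad\mbox{for all $x\in U$ and $y\in W$, with equality if $xy\in M$.}
\end{equation}

\begin{lemma}\label{leminit}
If some red-free convex blue polygon $Q$ has at least $2l-1$ blue points in its interior, then a good partition exists.
\end{lemma}
\begin{proof}
Let $C$ be the boundary of $Q$, with sides $e_1,\ldots,e_h$. Property 3 holds since $Q$ is red-free. Let $f_i$ be an affine function that vanishes on $e_i$ and is positive in the interior of $Q$. For every red point $y$, at least one of the values $f_i(y)$ is negative.

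Let $U$ be a set of $2l-1$ blue points in the interior of $Q$. Let $W$ consist of one copy of some red point and two copies of every other red point, so that $|W|=|U|$. For $x\in U$ and $y\in W$, define
\[
\gamma(x,y)=\min\left\{\frac{f_i(x)}{-f_i(y)}\;:\;f_i(y)<0\right\}.
\]
Take $M$, $\alpha$ and $\beta$ as in (\ref{dual}), and put
\[
w_i=\max_{x\in U}\frac{\alpha(x)}{f_i(x)},\qquad g_i=w_if_i,\qquad
Z_{e_i}=\{\,q\in\mathbb{R}^2: g_i(q)\le g_j(q)\mbox{ for all }j\,\}.
\]
These cells are closed and convex, and they cover the plane. Their interiors are pairwise disjoint, since the affine functions $g_i$ are distinct. On $e_i$, we have $g_i=0\le g_j$ for all $j$, and the inequality is strict at the midpoint of $e_i$ when $j\ne i$. So, $Z_{e_i}$ contains $e_i$ and has nonempty interior.

We claim that for all $i$, all $x\in U$ and all $y\in W$,
\begin{equation}\label{bounds}
g_i(x)\ge\alpha(x)\qquad\mbox{and}\qquad g_i(y)\ge-\beta(y).
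\end{equation}
The first inequality follows from the definition of $w_i$. The second one is clear if $f_i(y)\ge 0$. Otherwise, let $x'\in U$ attain the maximum defining $w_i$. By (\ref{dual}),
\[
-g_i(y)=\alpha(x')\,\frac{-f_i(y)}{f_i(x')}\le\frac{\alpha(x')}{\gamma(x',y)}\le\beta(y),
\]
which proves the claim.

For each pair $xy\in M$, choose an index $i$ attaining the minimum that defines $\gamma(x,y)$, and put $x$ in the reserve $X_{e_i}$. For this index,
\[
\frac{g_i(x)}{-g_i(y)}=\gamma(x,y)=\frac{\alpha(x)}{\beta(y)} .
\]
By (\ref{bounds}), the numerator on the left is at least $\alpha(x)$, and the positive denominator is at most $\beta(y)$. Hence, $g_i(x)=\alpha(x)$ and $g_i(y)=-\beta(y)$. Applying (\ref{bounds}) to the other indices, we see that both $x$ and $y$ lie in $Z_{e_i}$. So, Properties 1 and 2 hold.

A red point of $Y_{e_i}$ lies in no other cell. Therefore, the partners of all its copies are put in $X_{e_i}$. Since only one red point has a single copy, Property 4 holds.

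Finally, let $x\in X_{e_i}$ and $y\in Y_{e_i}$. We have $g_i(x)>0$ and $g_i(y)=\min_j g_j(y)<0$. So, the segment $xy$ contains a point $q$ with $g_i(q)=0$. By convexity, $q\in Z_{e_i}$, and thus $g_j(q)\ge 0$ for all $j$. Hence, $q$ lies on $e_i$, and by general position it is not an endpoint of $e_i$. This proves Property 5.
\end{proof}

\section{Construction of cells with no interior red points}\label{secsplit}

In this section, we remove all red points from the interiors of the cells. A \emph{split} replaces an edge $uv$ of $C$ by two edges $ux$ and $xv$, where $x$ is taken from the reserve of $uv$, and cuts the cell of $uv$ along a line through $x$. An empty triangle with a dividing line through its apex is also used for embedding outerplanar graphs on point sets \cite{bose,gmpp}. Here, the line must divide the reserve and the red points in the right proportion.

\begin{lemma}\label{lemsplit}
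Let $e=uv$ be an edge of a good partition with $Y_e\neq\emptyset$. Then some split of $e$ gives a good partition.
\end{lemma}
\begin{proof}
Let $m=|Y_e|$. Discarding points from the reserve if necessary, we assume that $|X_e|=2m-1$. By Property 5, the line through $u$ and $v$ separates $X_e$ from $Y_e$. Let $x$ be a point of $X_e$ nearest to this line. The triangle $uxv$ contains no other point of $X_e$. It is also red-free. Indeed, a red point in it would be interior to $Z_e$ and hence in $Y_e$, whereas $Y_e$ lies on the other side of the line. So, Property 3 is preserved when $uv$ is replaced by $ux$ and $xv$.

For a point $z$ of the open segment $uv$, let $L(z)$ be the line through $x$ and $z$. Call the two open half-planes of $L(z)$ the \emph{$u$-side} and the \emph{$v$-side}, according to the endpoint of $e$ that they contain. Let $r(z)$ and $s(z)$ be the numbers of points of $Y_e$ and of $X_e\setminus\{x\}$, respectively, on the $u$-side, and let
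\[
d(z)=s(z)-2r(z).
\]
Move $z$ from $u$ to $v$. By general position, $L(z)$ passes through the points of $(X_e\setminus\{x\})\cup Y_e$ one at a time. Passing a blue point changes $d$ by one. For $y\in Y_e$, let $z_y$ be the point at which $xy$ crosses $uv$. The point $y$ is on the $u$-side exactly when $z$ has passed $z_y$. So, passing a red point decreases $d$ by two, and $r$ grows from $0$ to $m$. Thus, $d\ge 0$ at the start, and $d\le(2m-2)-2m<0$ at the end. Consider the first point after whose passage $d$ is negative. There are two cases.

\medskip\noindent
\textbf{Case 1:} This point is blue. Fix $z$ immediately after the passage, and let $r=r(z)$. Then $d(z)=-1$. So, the $u$-side has $r$ points of $Y_e$ and $2r-1$ points of $X_e$. The $v$-side has $m-r$ points of $Y_e$ and $(2m-2)-(2r-1)=2(m-r)-1$ points of $X_e$.

\medskip\noindent
\textbf{Case 2:} This point is a red point $y$. Fix $z=z_y$, so that $y$ is on neither side, and let $r=r(z)$. Just before the passage, $d$ has a value $\delta\in\{0,1\}$. So, the $u$-side has $r$ points of $Y_e$ and $2r+\delta$ points of $X_e$. The $v$-side has $m-1-r$ points of $Y_e$ and $(2m-2)-(2r+\delta)\ge 2(m-1-r)-1$ points of $X_e$.

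\medskip
In either case, cut $Z_e$ along $L(z)$ into two closed convex sets $Z_{ux}$ and $Z_{xv}$, containing the triangles $uxz$ and $zxv$ respectively. Let $X_{ux}$ and $X_{xv}$ consist of the points of $X_e$ on the $u$-side and on the $v$-side respectively. Properties 1 and 2 are preserved. The sets $Y_{ux}$ and $Y_{xv}$ consist of the points of $Y_e$ on the two sides. So, Property 4 follows from the counts above.

It remains to check Property 5. Let $x'\in X_{ux}$ and $y'\in Y_{ux}$. The segment $y'x'$ lies entirely on the $u$-side and crosses $uv$. So, it enters the triangle $uxz$ through the side $uz$. Since $x'$ is outside this triangle, the segment leaves it through another side. This side cannot be $xz$, which lies on $L(z)$. Hence, $y'x'$ crosses $ux$. The argument for $xv$ is symmetric.
\end{proof}

\begin{cor}\label{corsplit}
If a good partition exists, then there is one in which no cell has a red point in its interior.
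\end{cor}
\begin{proof}
Apply Lemma \ref{lemsplit} as long as some $Y_e$ is nonempty. The process stops, since every split decreases the total size of the reserves.
\end{proof}

\section{An excluding polygonization}\label{secfinal}

We now insert the remaining blue points into $C$, using one path for each cell as in \cite{fkmu}.

\begin{lemma}\label{lemfinal}
If there is a good partition in which no cell has a red point in its interior, then some polygonization of $B$ excludes $R$.
\end{lemma}
\begin{proof}
Assign every blue point that is not a vertex of $C$ to one cell containing it. Consider an edge $e=uv$ of $C$ whose cell receives a nonempty set $S$, and let $F=CH(S\cup\{u,v\})\subseteq Z_e$. Each of $u$ and $v$ also belongs to the cell of another edge of $C$, and hence lies on the boundary of $Z_e$. So, by general position, $u$ and $v$ are vertices of $F$. Take two non-parallel lines that touch $F$ only at $u$ and only at $v$ respectively. They bound a wedge containing $F$. Joining the points of $S\cup\{u,v\}$ in angular order around the apex of this wedge, with ties broken arbitrarily, gives a non-crossing path in $F$ from $u$ to $v$. Replace $e$ by this path.

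The interior of $F$ is red-free because it lies in the interior of $Z_e$. The boundary of $F$ is red-free because it consists of blue segments. Since $e$ and the path both lie in the convex set $F$, the replacement does not change the winding number around any red point.

After all replacements, we have a cycle $\Pi$ that visits every blue point exactly once and has winding number zero around every red point. Two edges of $\Pi$ from the same cell do not cross. Two edges from different cells lie in opposite closed half-planes of a line separating the interiors of these cells. If they had a common point in their relative interiors, both would lie on this line, contrary to general position. Also, no edge passes through a third blue point. So, $\Pi$ is a simple polygon, and every red point lies in its exterior.
\end{proof}

The whole construction, for $k\ge 10l^2-5l-1$, is summarized in the steps below.

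\begin{list}{}{\setlength{\leftmargin}{4.5em}\setlength{\labelwidth}{4em}}
\item[Step 1.] Triangulate $B$, mark the triangles containing red points, and compute the graph $G$ (see Lemma \ref{lempoly}).
\item[Step 2.] Choose an unmarked face $Q$ of $G$ with at least $2l-1$ blue points in its interior.
\item[Step 3.] Compute the matching $M$, the numbers $\alpha$ and $\beta$, the functions $g_i$ and the reserves (see Lemma \ref{leminit}).
\item[Step 4.] \emph{While} some cell has a red point in its interior, split its edge (see Lemma \ref{lemsplit}).
\item[Step 5.] Assign the remaining blue points to cells, replace the edges of $C$ by paths, and report the resulting polygon (see Lemma \ref{lemfinal}).
\end{list}

\begin{lemma}\label{lemtime}
Steps 1--5 take $O(n^2)$ time in the real RAM model.
\end{lemma}
\begin{proof}
Since $n\ge k\ge 10l^2-5l-1$, we have $l=O(\sqrt n)$. The two triangulations in Step 1 can be computed in $O(n\log n)$ time. Each non-fixed edge needs to be tested only once, since deletions only increase the face angles. Locating all red and blue points by exhaustive search takes $O(n^2)$ time. In Step 3, the costs $\gamma(x,y)$ and the weights take $O(l^2n)$ time. The Hungarian method \cite{sch}, with multiplication in place of addition, finds $M$, $\alpha$ and $\beta$ in $O(l^3)$ time. Step 4 makes at most $2l-1$ splits, and each of them sorts $O(l)$ points. In Step 5, a cell containing a given point is found in $O(n)$ time by evaluating the functions $g_i$ and then following the cutting lines. Finally, the angular sorting takes $O(n\log n)$ time in total.
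\end{proof}

Lemma \ref{leminit}, Corollary \ref{corsplit} and Lemma \ref{lemfinal} show that the number $2l-1$ of Conjecture \ref{conj} does suffice if these points are surrounded by a red-free convex blue polygon.

\begin{theorem}\label{thmconvex}
If some red-free convex blue polygon has at least $2l-1$ blue points in its interior, then some polygonization of $B$ excludes $R$.
\end{theorem}

Our main result follows from Theorems \ref{thmlow} and \ref{thmconvex}, Corollary \ref{corpoly} and Lemma \ref{lemtime}.

\begin{theorem}\label{thmmain}
For every $l\ge 1$,
\[
\lfloor l^2/4\rfloor+l\;\le\;K(l)\;\le\;10l^2-5l-1 .
\]
In particular, $K(l)=\Theta(l^2)$. If $B$ has at least $10l^2-5l-1$ interior points, then a polygonization of $B$ excluding $R$ can be constructed in $O(n^2)$ time.
\end{theorem}

\section{Concluding remarks}\label{secrem}

We have disproved the Total Polygonization Conjecture and shown that $K(l)$ grows quadratically. Theorem \ref{thmmain} can also be read as a piercing result. If $B$ has $k$ interior points, then more than $\sqrt{k/10}$ points, in general position with $B$, are needed to pierce the interiors of all its polygonizations. For the sets of Section \ref{seclow}, at most $2\sqrt k$ points are enough.

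The leading constant of $K(l)$ is not determined by our bounds. The lower bound $\lfloor l^2/4\rfloor+l$ agrees with $2l-1$ for $l\le 3$, and we do not know whether it is exact for all $l$.

In the sets of Section \ref{seclow}, all blue points but one are in convex position. Our construction, on the other hand, uses only one of the red-free polygons found in Lemma \ref{lempoly}. It is natural to ask whether several of them can be used together, and whether $O(l)$ interior points suffice when no subset in convex position contains more than half of the interior points.

\end{document}
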